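# A product formula for the intersection polynomials of a virtual knot, and a short proof of their invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higa, Nakamura, Nakanishi and Satoh defined three intersection polynomials of a virtual knot. They proved invariance by tabulating how four double sums change under the four first Reidemeister moves and cancelling these changes against writhe corrections. We show that for the first two polynomials, the double sums and their corrections combine into a single sum of products. Each product vanishes when either of its two crossings is a curl, so there is nothing left to cancel. This gives a short self-contained proof for all three polynomials. The same proof yields a three-variable invariant that they do not determine.

## 1. The theorem

A *diagram* is an oriented knot diagram $D$ on a closed, connected, oriented surface $\Sigma$. A *virtual knot* is a class of diagrams under Reidemeister moves, orientation-preserving homeomorphisms, and (de)stabilizations, which add or remove handles away from $D$.

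Let $a\cdot b$ be the intersection form on $H_1(\Sigma;\mathbb Z)$. It is bilinear and alternating. Let $k\in H_1(\Sigma)$ be the class of $D$, and put
$$
\bar a=k-a,\qquad \langle a,b\rangle=t^{a\cdot b}-1\in\mathbb Z[t^{\pm1}].
$$
The $i$-th crossing has a sign $\varepsilon_i$ and splits $D$ into two loops. Let $\gamma_i$ be the class of the loop that runs from the overcrossing to the undercrossing. The other loop has class $\bar\gamma_i$. We call $(\varepsilon_i,\gamma_i)$ the *label* of the crossing.

Following [1], set
$$
\omega=\sum_i\varepsilon_i,\qquad W(t)=\sum_i\varepsilon_i\langle\gamma_i,k\rangle,\qquad \overline W(t)=W(t)+W(t^{-1}),
$$
$$
f_{00}=\sum_{i,j}\varepsilon_i\varepsilon_j\langle\gamma_i,\gamma_j\rangle,\qquad
f_{01}=\sum_{i,j}\varepsilon_i\varepsilon_j\langle\gamma_i,\bar\gamma_j\rangle,\qquad
f_{11}=\sum_{i,j}\varepsilon_i\varepsilon_j\langle\bar\gamma_i,\bar\gamma_j\rangle .
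$$
The double sums run over all ordered pairs of crossings, including $i=j$. The three *intersection polynomials* are
$$
\mathrm I=f_{01}-\omega W,\qquad
\mathrm{II}=f_{00}+f_{11}-\omega\overline W,\qquad
\mathrm{III}=f_{00}\bmod \mathbb Z\,\overline W .
$$
As in [1], the last is taken modulo integer multiples of $\overline W$ only.

**Theorem** ([1, Theorem 1.1]). *The polynomials $\mathrm I$ and $\mathrm{II}$ and the class $\mathrm{III}$ are invariants of virtual knots.*

### Previous work

The writhe polynomial $W$ is a known invariant [3, 4, 5, 6]. The proof of the theorem in [1, §2] quotes this fact and then uses:

- two lemmas on mirror images (Lemmas 2.2 and 2.3);
- a computation for the second and third Reidemeister moves (Lemma 2.4);
- a sixteen-entry table of the changes of four double sums under the four first moves (Lemma 2.5);
- the cancellation of these changes against the change of $\omega$ (Theorem 2.6).

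Nakamura, Nakanishi, Satoh and Wada [2] later refined the polynomials to twelve invariants of long virtual knots. Their invariance proof [2, §3] follows the same scheme. I know of no earlier proof simpler than that of [1].

Labelling crossings by the homology classes of their loops goes back to Fiedler [7]; see also [8]. It is a standard principle that a signed sum over crossings is invariant if its weights respect the second and third moves and vanish on curls; see [9] and [10, Proposition 1]. The sums $f_{pq}$ fail the condition on curls, which is why the table is needed in [1].

### What is new

The new ingredient is the following pair of identities, valid for every diagram:
$$
2\,\mathrm I=\sum_{i,j}\varepsilon_i\varepsilon_j\;t^{\gamma_i\cdot\bar\gamma_j}\,\bigl(t^{\gamma_i\cdot\gamma_j}-1\bigr)\bigl(t^{\bar\gamma_i\cdot\bar\gamma_j}-1\bigr),\tag{1}
$$
$$
\mathrm{II}=\sum_{i,j}\varepsilon_i\varepsilon_j\;t^{\gamma_i\cdot\gamma_j}\,\bigl(t^{\gamma_i\cdot\bar\gamma_j}-1\bigr)\bigl(t^{\bar\gamma_i\cdot\gamma_j}-1\bigr).\tag{2}
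$$
The writhe $\omega$ no longer appears. Each of the four classes $\gamma_i,\bar\gamma_i,\gamma_j,\bar\gamma_j$ occurs in one of the two brackets, so a summand vanishes as soon as one of these classes is zero. A curl therefore contributes nothing, term by term, whatever its sign or type.

Both identities come from expanding one product. That expansion replaces the mirror lemmas, the cancellation against $\omega$, and all of the table except a one-line observation about $f_{00}$. The proof below uses no result from the cited papers. In particular, it proves the invariance of $W$ along the way.

## 2. The proof

**Step 1: the product formulas.** Expanding $(a+\bar a)\cdot(b+\bar b)=k\cdot k=0$ gives $a\cdot b+a\cdot\bar b+\bar a\cdot b=\bar b\cdot\bar a$. Hence
$$
\begin{aligned}
t^{a\cdot b}\bigl(t^{a\cdot\bar b}-1\bigr)\bigl(t^{\bar a\cdot b}-1\bigr)
&=t^{a\cdot b}+t^{\bar b\cdot\bar a}-t^{a\cdot k}-t^{k\cdot b}\\
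&=\langle a,b\rangle+\langle\bar b,\bar a\rangle-\langle a,k\rangle-\langle k,b\rangle .
\end{aligned}
$$
Multiply by $\varepsilon_i\varepsilon_j$ and sum over $i,j$.

- For $(a,b)=(\gamma_i,\bar\gamma_j)$, the four terms give $f_{01}+f_{01}-\omega W-\omega W$, since $k\cdot\bar\gamma_j=\gamma_j\cdot k$. This is (1).
- For $(a,b)=(\gamma_i,\gamma_j)$, they give $f_{00}+f_{11}-\omega W(t)-\omega W(t^{-1})$. This is (2).

**Step 2: the effect of the moves on labels.** Signs and intersection numbers of loops in $D$ are computed in an oriented neighbourhood of $D$. Orientation-preserving homeomorphisms and (de)stabilizations therefore change none of our sums.

A Reidemeister move takes place in a disc $B$. Closed curves that agree outside $B$ are homologous, because their difference is a cycle in $B$. So the move preserves $k$ and the labels of the crossings outside $B$. For the same reason, the class $\gamma$ of a crossing between two different strands in $B$ depends only on the ordered pair (upper strand, lower strand). Thus:

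- **(R3)** A third move preserves all labels, since it preserves the three ordered pairs of strands and the three signs.
- **(R2)** A second move adds or removes two labels $(+1,a)$ and $(-1,a)$.
- **(R1)** A first move adds or removes one label $(\varepsilon,c)$ with $c=0$ or $\bar c=0$, since one of the two loops at that crossing lies in $B$.

**Step 3: invariance.** The two labels in (R2) cancel in every sum of the form $\sum_i\varepsilon_i\phi(\gamma_i)$. Applying this to each index in turn, they also cancel in every sum of the form $\sum_{i,j}\varepsilon_i\varepsilon_jF(\gamma_i,\gamma_j)$. So second and third moves preserve $W$, $f_{00}$ and the right sides of (1) and (2).

Now add a label $(\varepsilon,c)$ as in (R1), so that $c\in\{0,k\}$. The new term of $W$ is $\varepsilon\langle c,k\rangle=0$, and every new term of (1) or (2) has a factor $t^0-1=0$. Hence $W$, $2\,\mathrm I$ and $\mathrm{II}$ are invariants, and so are $\overline W$ and $\mathrm I$.

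Finally, since $\langle c,c\rangle=0$, the new terms of $f_{00}$ add up to
$$
\varepsilon\sum_i\varepsilon_i\bigl(\langle\gamma_i,c\rangle+\langle c,\gamma_i\rangle\bigr),
$$
which is $0$ if $c=0$ and $\varepsilon\overline W$ if $c=k$. Hence $\mathrm{III}$ is an invariant. ∎

## 3. Complements

Nothing in this section is needed for the theorem.

### A numerical check

The summand of (1) vanishes for $i=j$, and its expansion in Step 1 is symmetric in $i$ and $j$. So $\mathrm I$ itself is the same sum taken over $i<j$.

For the knot $4.39$, the signs and intersection numbers are listed in [1, Example 3.4]. The pairs $14$ and $23$ contribute zero. The pairs $12,13,24,34$ give
$$
\begin{aligned}
\mathrm I={}&(t^3-1)(t^{-1}-1)+t^2(t-1)(t^{-2}-1)\\
&-t(t^{-2}-1)(t-1)-t(t^{-1}-1)(t-1)\\
={}&-2t^3+4t^2-2t,
\end{aligned}
$$
which is the value found there.

### The same proof gives a stronger invariant

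Steps 2 and 3 do not require the three factors in (2) to share a variable. Define
$$
P(x,y,z)=\sum_{i,j}\varepsilon_i\varepsilon_j\;x^{\gamma_i\cdot\gamma_j}\bigl(y^{\gamma_i\cdot\bar\gamma_j}-1\bigr)\bigl(z^{\bar\gamma_i\cdot\gamma_j}-1\bigr).
$$

**Proposition.** *The polynomial $P$ is an invariant of virtual knots, and $P(t,t,t)=\mathrm{II}$. It is not determined by $W,\mathrm I,\mathrm{II},\mathrm{III}$.*

*Proof.* Invariance follows from Steps 2 and 3 verbatim, and the specialization is (2).

To build examples, take any diagram $D$ and push a finger of it along a generic path from $D$ to another point of $D$, passing over every strand it meets, including the strand at the endpoint. This is a sequence of second moves. The last one creates labels $(+1,a)$ and $(-1,a)$, where $a$ is the class of the loop that runs back along the path and then along $D$. Inserting a closed curve into the path lets us prescribe $a\in H_1(\Sigma)$ arbitrarily.

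Switching the crossing labelled $(-\varepsilon,a)$ changes its label to $(\varepsilon,\bar a)$ and changes no other label. So, up to cancelling pairs, we can add the two labels $(\varepsilon,a),(\varepsilon,\bar a)$ for any $\varepsilon$ and $a$.

Start with a nonseparating simple closed curve on the torus, of class $k$, and choose $e$ with $e\cdot k=1$. For $p\in\{1,2\}$, construct $K_p$ by adding the labels
$$
\bigl((-1)^m,a_m\bigr),\quad\bigl((-1)^m,\bar a_m\bigr),\qquad a_m=pe+mk,\quad 0\le m<4/p .
$$
Since $a_m\cdot k=p$ and $\sum_m(-1)^m=0$, we have $\omega=0$ and $W=0$. The set of these labels is preserved by $a\mapsto\bar a$, so $f_{00}=f_{01}=f_{11}$. Writing $d=p(l-m)$, we have
$$
a_m\cdot a_l=\bar a_m\cdot\bar a_l=d,\qquad a_m\cdot\bar a_l=p-d,\qquad \bar a_m\cdot a_l=-p-d .
$$
Therefore
$$
f_{00}=(2+t^p+t^{-p})\sum_{m,l}(-1)^{m+l}t^{p(l-m)}=(1-t^4)(1-t^{-4}),
$$
because $(1+t^p)\sum_m(-t^p)^m=1-t^4$. Thus $K_1$ and $K_2$ have the same $W,\mathrm I,\mathrm{II}$ and $\mathrm{III}$.

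For $K_2$, all exponents in $P$ are even. For $K_1$, the monomial $yz^{-1}$ comes from the pairs of classes $(a,b)$ with
$$
(a\cdot b,\ a\cdot\bar b,\ \bar a\cdot b)=(0,1,-1).
$$
These conditions say that $a\cdot k=b\cdot k=1$ and $a\cdot b=0$, so the pairs are exactly $(a_m,a_m)$ for $0\le m<4$. The coefficient of $yz^{-1}$ is therefore $4$, and $P$ distinguishes $K_1$ from $K_2$. ∎
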